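\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\R{\mathbb R}
\def\F{\mathbb F}
\def\eps{\varepsilon}
\DeclareMathOperator{\Tors}{Tors}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\Hom}{Hom}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\title{Homology cobordism and resolution graphs of surface singularities with non-rational exceptional curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
It is known that concordant algebraic knots in the three-sphere are isotopic. We consider the analogous question for links of normal surface singularities, with concordance replaced by topological homology cobordism. We assume that the exceptional divisors contain a non-rational curve. We show that the rational homology cobordism class of the link determines the core of the resolution graph, that is, the part spanned by the non-rational curves and the cycles, with its genera and rational self-intersection numbers. If the remaining parts of the graphs are chains, the integral homology cobordism class determines the whole graph, and thus the topology of the singularity.
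\end{abstract}

\section{Introduction}

The link $Y$ of a normal surface singularity is the boundary of a regular neighbourhood of the exceptional divisor of a resolution. By~\cite{Neumann}, the oriented manifold $Y$ and the graph of the minimal good resolution determine each other. Two links $Y$ and $Y'$ are \emph{homology cobordant} over a ring $R$ if there is a compact oriented topological $4$-manifold $W$ with $\partial W=Y'\sqcup -Y$ and $H_*(W,Y;R)=H_*(W,Y';R)=0$. For plane branches, the concordance class of the knot determines the topological type~\cite{Le}. One may ask what the homology cobordism class of $Y$ says about the resolution graph.

Positive answers are known for some rational homology spheres. Lens spaces of prime power order which are homology cobordant over $\Z$ are homeomorphic~\cite{GL}. For smooth cobordisms this holds for all orders~\cite{FS,Matic,Ruberman}, and more generally for double branched covers of alternating links~\cite{Greene}. The latter include the links of rational singularities with reduced fundamental cycle.

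For $b_1(Y)>0$, cohomology rings and Massey products were used in~\cite{CT,DH} to find $3$-manifolds not homology cobordant to Seifert manifolds or to graph manifolds built on trees. Rational homology cobordisms of plumbed manifolds with $b_1=1$ were studied in~\cite{Aceto}. These results do not classify links of singularities, for which the rational cup product on $H^1$ vanishes. A related result is that of~\cite{Wilkes}: for a class of graph manifolds, the pro-$p$ completion of the fundamental group detects the JSJ graph.

Here we treat singularities whose exceptional divisor has at least one component of positive genus. The graph may have any number of rupture vertices and cycles. It consists of a \emph{core} and of trees of rational curves attached to it, the \emph{tails}. We show that the homology cobordism class over $\Q$ always determines the weighted core, although it does not determine the tails. Among singularities all of whose tails are chains, the class over $\Z$ determines the graph. Tails with rupture vertices, and graphs all of whose curves are rational, are not classified here.

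The proof uses the $\rho$-invariants~\cite{APS} of representations in which all the meridians of the exceptional curves act by scalars. The invariance of $\rho$ for representations of $p$-groups is taken from~\cite{Levine}, and its computation by fixed point formulae follows the method of~\cite{CG}. The result is a piecewise quadratic function on a compact abelian group. We read the graph from its jumps, as is done for signatures of torus knots in~\cite{Litherland}.

\section{The core and the meridians}

Let $X$ be a compact regular neighbourhood of the exceptional divisor $E=\bigcup_{\sigma\in\Gamma}E_\sigma$ of a good resolution, and let $Y=\partial X$. The dual graph $\Gamma$ may have multiple edges, but has no loops. Let $g_\sigma$ be the genus of $E_\sigma$ and let $V=\{\sigma: g_\sigma>0\}$. \emph{We assume throughout that $V\ne\emptyset$.} The matrix $(m_{\sigma\tau})=-(E_\sigma\cdot E_\tau)^{-1}$ is positive definite and has positive entries.

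\begin{definition}
The \emph{core} $\Gamma^c$ is the smallest connected subgraph containing $V$ and all the cycles of $\Gamma$. The components of the graph spanned by the other vertices are the \emph{tails}. For $\sigma\in\Gamma^c$, let $E^\sharp_\sigma$ be the orthogonal projection of $E_\sigma$ to the orthogonal complement of the curves of the tails. The \emph{weighted core} is $\Gamma^c$ with the numbers $g_\sigma$ and $e_\sigma=(E_\sigma^\sharp)^2\in\Q$.
\end{definition}

A tail is a tree joined to the core by one edge. We call it a \emph{chain} if its vertices have valency at most $2$ in $\Gamma$. In the minimal good resolution a chain has self-intersections $-b_1,\ldots,-b_s\le-2$, counted from the core. It is determined by its \emph{type} $(n,q)$, where $n/q=b_1-1/(b_2-\cdots)$ and $0<q<n$ are coprime. If the tails at $\sigma$ are chains of types $(n_i,q_i)$, then
\begin{equation}\label{eq:weight}
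e_\sigma=E_\sigma^2+\sum_i q_i/n_i .
\end{equation}

For a compact connected manifold $U$, let $A(U)=H_1(U)/\Tors$, let $K(U)$ be the kernel of $\pi_1(U)\to A(U)$, and put
$$
Z(U)=K(U)/[\pi_1(U),K(U)].
$$
This is a finitely generated abelian group. There is a natural exact sequence~\cite{Stallings}
\begin{equation}\label{eq:five}
H_2(U)\to\Lambda^2A(U)\to Z(U)\to\Tors H_1(U)\to0 .
\end{equation}
The intersection form of $X$ is non-degenerate. Hence $A(Y)=H_1(X)=H_1(E)$ and the map $H_2(Y)\to H_2(X)$ is zero. So $\Lambda^2A(Y)$ is a subgroup of finite index in $Z(Y)$. The kernel of $A(Y)\to H_1(\Gamma)$ is $\bigoplus_{v\in V}H_1(E_v)$.

The meridian of $E_\sigma$ defines an element $h_\sigma\in Z(Y)$. The circle bundle over $E_\sigma$ gives the relation
\begin{equation}\label{eq:rel}
\sum_{\tau\in\Gamma}(E_\sigma\cdot E_\tau)\,h_\tau=-\omega_\sigma ,
\end{equation}
where $\omega_\sigma=\pm\sum a_i\wedge b_i$ for a symplectic basis $a_i,b_i$ of $H_1(E_\sigma)$. In particular $\omega_\sigma=0$ for $\sigma\notin V$. The $\omega_v$, $v\in V$, are linearly independent, and in $Z(Y)\otimes\R$ one has
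\begin{equation}\label{eq:h}
h_\sigma=\sum_{v\in V}m_{\sigma v}\,\omega_v .
\end{equation}
Thus all meridians have infinite order, and the $h_v$, $v\in V$, are linearly independent. By~(\ref{eq:rel}), in $Z(Y)\otimes\R$ the meridians of a tail at $\sigma$ are positive multiples of $h_\sigma$, and for $\sigma\in\Gamma^c$
\begin{equation}\label{eq:corerel}
e_\sigma h_\sigma+\sum_{\tau\in\Gamma^c,\ \tau\ne\sigma}(E_\sigma\cdot E_\tau)\,h_\tau=-\omega_\sigma .
\end{equation}
For a chain of type $(n,q)$ at $\sigma$, let $c$ be the meridian of its last curve. Then in $Z(Y)$ one has $h_\sigma=nc$, and the meridian of the first curve is $qc$.

We regard $\Gamma^c$ also as a topological space, and define
$$
\kappa:\Gamma^c\to\mathbb P(Z(Y)\otimes\R),\qquad (1-t)\sigma+t\tau\mapsto[(1-t)h_\sigma+th_\tau].
$$
By a \emph{blow-up} we always mean that of an intersection point of two curves of the core. It subdivides an edge $\sigma\tau$ by a vertex with meridian $h_\sigma+h_\tau$, and does not change the tails. A point $x$ of this edge with barycentric coordinates $(a:b)$, where $a,b\ge0$ are coprime integers, is called \emph{rational}. It becomes a vertex after some blow-ups, and its meridian is $h_x=ah_\sigma+bh_\tau$. In this way we identify the cores before and after a blow-up.

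\section{The sawtooth divisor and $\rho$-invariants}

For $z=e^{2\pi it}$ with $0<t<1$, put $B(z)=t-\frac12$, and put $B(1)=0$. Then $B(z^{-1})=-B(z)$, and
\begin{equation}\label{eq:fourier}
B(z)=-\frac1{2\pi i}\sum_{k\ne0}\frac{z^k}{k}\ \ \text{in }L^2,\qquad
B(z)=\frac{i}{2n}\sum_{k=1}^{n-1}\cot\Big(\frac{\pi k}{n}\Big)z^k\ \ \text{if }z^n=1 .
\end{equation}
A character $\chi:Z(Y)\to U(1)$ is \emph{regular} if $\chi(h_\sigma)\ne1$ for all $\sigma\in\Gamma$. On regular characters we define the continuous function
$$
f_\Gamma(\chi)=\Big(\sum_{\sigma\in\Gamma}B(\chi(h_\sigma))\,E_\sigma\Big)^2 .
$$
A blow-up changes it by the constant $-\frac14$, since $B(zw)-B(z)-B(w)=\pm\frac12$ for $z,w,zw\ne1$.

Let $\varphi:\pi_1(Y)\to U(N)$ have finite image. For some $r>0$, the union of $r$ copies of $Y$ bounds a compact oriented $4$-manifold $U$ over which $\varphi$ extends with finite image. One puts
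$$
\rho(Y,\varphi)=\tfrac1r\big(N\sign U-\sign_\varphi U\big).
$$
For a closed oriented topological $4$-manifold and a representation with finite image one has $\sign_\varphi=N\sign$; see~\cite[Chapter 14B]{Wall}. So $\rho$ is well defined, and $U$ may be taken either smooth or topological.

\begin{proposition}\label{prop:rho}
Assume that $\varphi$ has finite image and acts on $K(Y)$ by scalars, through a regular character $\chi$. Then
$$
\frac1N\,\rho(Y,\varphi)=2f_\Gamma(\chi)-\frac12\sum_\sigma E_\sigma^2+\sign X .
$$
\end{proposition}

\begin{proof}
Let $\chi^n=1$ and $z_\sigma=\chi(h_\sigma)$. Let $\mathcal X$ be $X$ with the orbifold structure of order $n$ along each $E_\sigma$. The local group at an intersection point is $(\Z/n)^2$, and $\varphi$ defines a flat orbibundle on $\mathcal X$. Its sheaf of flat sections has zero stalks along $E$, and $X$ is a regular neighbourhood of $E$. Hence $H^*(\mathcal X;\varphi)=0$ and $\sign_\varphi\mathcal X=0$.

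Take $U$ smooth and consider the closed orbifold $r\mathcal X\cup-U$. By additivity, its $\sign_\varphi-N\sign$ equals $r(\rho(Y,\varphi)-N\sign X)$. By Kawasaki's theorem~\cite{Kaw1,Kaw2}, the same difference is the sum, over the twisted sectors $(g)$, of the integrals of the $G$-signature densities multiplied by $\mathrm{tr}\,\varphi(g)-N$. The curve $E_\sigma$ has orbifold self-intersection $E_\sigma^2/n^2$ and contributes
$$
N\,\frac{E_\sigma^2}{n^2}\sum_{k=1}^{n-1}\frac{z_\sigma^k-1}{\sin^2(\pi k/n)}=N\,E_\sigma^2\Big(2B(z_\sigma)^2-\frac12\Big).
$$
Here we used $\sum_{k=1}^{n-1}\sin^2(\pi ka/n)/\sin^2(\pi k/n)=a(n-a)$ for $0<a<n$. By~(\ref{eq:fourier}), a point of $E_\sigma\cap E_\tau$ contributes
$$
-\frac{N}{n^2}\sum_{k,l=1}^{n-1}(z_\sigma^kz_\tau^l-1)\cot\frac{\pi k}{n}\cot\frac{\pi l}{n}=4N\,B(z_\sigma)B(z_\tau).
$$
Adding these terms gives the formula.
\end{proof}

Let $p$ be a prime and let $W$ be a \emph{$p$-cobordism}, that is, a homology cobordism over $\F_p$, between links $Y$ and $Y'$. Objects attached to $Y'$ carry a prime. Let $M$ be the quotient of $Z(W)$ by its torsion of order prime to $p$.

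\begin{lemma}\label{lem:p}
\begin{enumerate}
\item[1)] The map $Z(Y)\to M$ has finite kernel and cokernel, both of order prime to $p$.
\item[2)] A regular connected covering of $W$ whose group is a finite $p$-group is a $p$-cobordism. If a unitary representation $\varphi$ of $\pi_1(W)$ factors through a finite $p$-group, then $H_*(W,Y;\varphi)=0$.
\item[3)] For each character $\chi$ of $M$ of $p$-power order there is such a representation $\varphi$ which acts on $K(W)$ by scalars through $\chi$.
\end{enumerate}
The same holds for $Y'$.
\end{lemma}

\begin{proof}
The inclusion $Y\subset W$ induces an isomorphism on $H_*(-;\Z_{(p)})$, so 1) follows from~(\ref{eq:five}). For a finite $p$-group $G$, the module $\F_p[G]$ has a filtration with trivial quotients. Hence $H_*(W,Y;\F_p[G])=0$, which implies 2).

For 3), divide $\pi_1(W)$ by the kernel of $\chi$ in $K(W)$. One gets a central extension of $A(W)$ by a cyclic group $C$ of order $p^a$. For $s>a$, the map $x\mapsto x^{p^s}$ is an endomorphism of this extension. Its image is normal and meets $C$ trivially. The quotient is a finite $p$-group with $C$ in its centre, and we induce $\chi$ from $C$ to it.
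\end{proof}

We keep the notation $h_\sigma$, $\omega_\sigma$ for the images in $M$. One has $M_\R:=M\otimes\R=\Lambda^2H_1(W;\R)$. A character of $M$ is called regular if it is regular for both $\Gamma$ and $\Gamma'$. Such characters form a dense open set.

\begin{proposition}\label{prop:inv}
The function $f_\Gamma-f_{\Gamma'}$ is constant on the set of regular characters of $M$.
\end{proposition}

\begin{proof}
Let $\chi$ be regular of $p$-power order and let $\varphi$ be as in Lemma~\ref{lem:p}. Both $H_2(W;\R)$ and $H_2(W;\varphi)$ come from the boundary. Hence $\sign W=\sign_\varphi W=0$ and $\rho(Y,\varphi)=\rho(Y',\varphi)$. Proposition~\ref{prop:rho} gives the statement for these characters. They are dense, since $\Tors M$ is a $p$-group.
\end{proof}

\section{Homology cobordant links with different resolution graphs}

\begin{example}
The link of $x^2+y^3+z^{13}=0$ bounds a contractible manifold, so it is homology cobordant over $\Z$ to the link of a smooth point. The lens space $L(4,1)$, whose graph is a single $(-4)$-curve, bounds a rational homology ball. See~\cite{CH} for both facts. Thus graphs with $V=\emptyset$ behave differently.
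\end{example}

\begin{example}\label{ex:tails}
Let $\sigma\in\Gamma^c$ and let $D$ be a Seifert fibred solid torus with a singular fibre of type $(n,q)$. Glue $D\times[0,1]$ to $Y\times[0,1]$ along fibred neighbourhoods of a regular fibre in $\partial(D\times[0,1])$ and of a fibre over $E_\sigma$ in $Y\times\{1\}$. The regular fibre generates $H_1(D;\Q)$, so the result is a homology cobordism over $\Q$. The graph of its new boundary is obtained from $\Gamma$ by attaching at $\sigma$ two chains of types $(n,q)$ and $(n,n-q)$, and by lowering $E_\sigma^2$ by one. This is the construction of complementary legs; cf.~\cite{Aceto}. Therefore the rational homology cobordism class does not determine the tails. By~(\ref{eq:weight}), the weighted core does not change.
\end{example}

\section{Main statements}

Let $Y$ and $Y'$ be the links of two normal surface singularities, each having a non-rational exceptional curve. Let $\Gamma$ and $\Gamma'$ be the graphs of their minimal good resolutions.

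\begin{theorem}\label{th:core}
If $Y$ and $Y'$ are homology cobordant over $\Q$, then, after some blow-ups, the weighted cores of $\Gamma$ and $\Gamma'$ are isomorphic.
\end{theorem}

\begin{corollary}
If $\Gamma$ and $\Gamma'$ have no tails and $Y$, $Y'$ are homology cobordant over $\Q$, then $\Gamma$ and $\Gamma'$ are isomorphic.
\end{corollary}

\begin{theorem}\label{th:graph}
Assume that all the tails of $\Gamma$ and $\Gamma'$ are chains. If $Y$ and $Y'$ are homology cobordant over $\Z$, then $\Gamma$ and $\Gamma'$ are isomorphic, with their genera and self-intersection numbers. In particular, $Y$ and $Y'$ are diffeomorphic as oriented manifolds.
\end{theorem}

\begin{remark}
The assumption of Theorem~\ref{th:graph} holds if all the rupture vertices (those of valency at least $3$) are non-rational. It also allows any number of rational rupture vertices in the core.
\end{remark}

\section{The case of separated graphs}\label{sec:sep}

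In this section $W$ is a $p$-cobordism. The first lemma holds for arbitrary graphs.

\begin{lemma}\label{lem:V}
There are a bijection $v\mapsto v'$ from $V$ to $V'$ and a sign $\eps$ such that $h_v=\eps h_{v'}$ in $M$ and $\omega_v=\eps\omega_{v'}$ in $M_\R$. In particular $g_v=g_{v'}$.
\end{lemma}

\begin{proof}
Let $\chi$ be regular and $\xi\in\Hom(M,\R)$. By~(\ref{eq:rel}), the derivative of $f_\Gamma(\chi e^{2\pi it\xi})$ at $t=0$ is $-2\xi\big(\sum_vB(\chi(h_v))\omega_v\big)$. Proposition~\ref{prop:inv} gives
\begin{equation}\label{eq:grad}
\sum_{v\in V}B(\chi(h_v))\,\omega_v=\sum_{u\in V'}B(\chi(h_u))\,\omega_u\quad\text{in }M_\R .
\end{equation}
The $h_v$ are independent, so the coefficient vectors on the left are dense in a cube. The same is true on the right. Hence the two families of bivectors span the same space.

The rank of the bivector $\sum c_v\omega_v$ is $\sum_{c_v\ne0}2g_v$. So the elements of non-maximal rank in this space form the union of the coordinate hyperplanes, for either basis. Therefore $\omega_{v'}=\lambda_v\omega_v$ for a bijection $v\mapsto v'$ and some $\lambda_v\ne0$.

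Now (\ref{eq:grad}) reads $B(\chi(h_v))=\lambda_vB(\chi(h_{v'}))$. Comparing suprema gives $\lambda_v=\pm1$. Then $\chi(h_v)=\chi(\lambda_vh_{v'})$ for a dense set of $\chi$, so $h_v=\lambda_vh_{v'}$. By~(\ref{eq:h}), $m_{vw}=\lambda_v\lambda_wm'_{v'w'}$. Both matrices have positive entries, so all the $\lambda_v$ are equal.
\end{proof}

From now on we multiply all the meridians and bivectors of $Y'$ by $\eps$. This preserves~(\ref{eq:rel}) and $f_{\Gamma'}$, and allows us to assume $\eps=1$.

Let $x$ be a rational point of $\Gamma^c$ and let $d$ be a \emph{direction} at $x$, that is, a germ of a segment of $\Gamma^c$ starting at $x$. Make $x$ a vertex by blow-ups. Let $\mu_d\in M/\Z h_x$ be the class of the meridian of its neighbour in the direction $d$. This class does not depend on the blow-ups.

\begin{definition}
The graph $\Gamma$ is \emph{separated} if
\begin{enumerate}
\item[(a)] the map $\kappa$ is injective;
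\item[(b)] whenever $x\in V$ or $x$ has valency at least $3$ in $\Gamma^c$, any two of the classes $\mu_d$ at $x$ are linearly independent in $M_\R/\R h_x$.
\end{enumerate}
\end{definition}

These conditions depend only on $\Gamma$ and are preserved by blow-ups. \emph{For the rest of this section $\Gamma$ and $\Gamma'$ are separated.} By (a), each $\mu_d$ has infinite order.

Let $x$ be a rational point, made into a vertex, and let $\chi$ be a character of $Q=M/\Z h_x$. Let $S$ consist of $x$ and of the vertices $\sigma$ of the tails at $x$ with $\chi(h_\sigma)=1$. Put
$$
T_x(\chi)=\sum_{\sigma\in S}\ \sum_{\tau}B(\chi(h_\tau)),
$$
where $\tau$ runs through the neighbours of $\sigma$ lying in the tails at $x$. This number depends only on the restriction of $\chi$ to $\Tors Q$.

Suppose that the tails at $x$ are chains of types $(n_i,q_i)$, with last meridians $c_i$. By~(\ref{eq:rel}), the two neighbours of an inner vertex $\sigma\in S$ of a chain have inverse values of $\chi$. If the last vertex is in $S$, its neighbour has the value $1$. So only $\sigma=x$ contributes, and
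\begin{equation}\label{eq:T}
T_x(\chi)=\sum_iB(\chi(q_ic_i)).
\end{equation}

\begin{lemma}\label{lem:step}
Let $x$ and $x'$ be rational points of the two cores with $h_x=h_{x'}$ in $M$. Assume that $x\in V$, or that $\mu_{d_0}=\mu_{d_0'}$ for some directions $d_0$ at $x$ and $d_0'$ at $x'$. Then the sets $\{\mu_d\}$ at $x$ and $\{\mu_{d'}\}$ at $x'$ coincide, and $T_x=T_{x'}$.
\end{lemma}

\begin{proof}
Make $x$ and $x'$ vertices. By (a), the meridians of finite order in $Q$ are those of $x$, $x'$ and their tails. Let $\chi$ be a character of $Q$ which is non-trivial on all the other meridians. Almost all characters have this property.

Choose $\xi\in\Hom(M,\R)$ with $\xi(h_x)>0$. The characters $\chi_t=\chi e^{2\pi it\xi}$ of $M$ are regular for small $t\ne0$. Put $L=\sum_\sigma B(\chi(h_\sigma))E_\sigma$ and $E_S=\sum_{\sigma\in S}E_\sigma$. Since $\xi(h_\sigma)>0$ for $\sigma\in S$, the limits of $f_\Gamma(\chi_t)$ for $t\to0^{\mp}$ are $(L\pm\frac12E_S)^2$. Half of their difference is
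$$
L\cdot E_S=\sum_dB(\chi(\mu_d))+T_x(\chi).
$$
By Proposition~\ref{prop:inv},
\begin{equation}\label{eq:jump}
\sum_dB(\chi(\mu_d))+T_x(\chi)=\sum_{d'}B(\chi(\mu_{d'}))+T_{x'}(\chi)
\end{equation}
for almost all characters of $Q$.

By Lemma~\ref{lem:V} and (a), $x\in V$ if and only if $x'\in V'$. If $x\notin V$, cancel the terms of $d_0$ and $d_0'$. In either case, on each side there remains at most one class $\mu$, or else the remaining classes are pairwise independent by (b).

Now compare the Fourier coefficients of the two sides at the elements of infinite order of $Q$. The functions $T_x$ and $T_{x'}$ do not contribute. By~(\ref{eq:fourier}), up to a common factor, the left side has the coefficient $1/k$ at $k\mu_d$ for each remaining $d$, and $0$ elsewhere. So the remaining $\mu_d$ are exactly the elements with coefficient $1$. The same holds on the right. This proves the first assertion, and (\ref{eq:jump}) then gives the second.
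\end{proof}

\begin{proposition}\label{prop:theta}
There is a unique homeomorphism $\theta:\Gamma^c\to\Gamma'^c$ with $\kappa'\circ\theta=\kappa$. It is a bijection on rational points. For each rational point $x$ one has $h_{\theta(x)}=h_x$ in $M$ and $T_{\theta(x)}=T_x$, and the classes $\mu_d$ of corresponding directions agree.
\end{proposition}

\begin{proof}
For an edge $e=\sigma\tau$ of the core, the group $\Lambda_e=\Z h_\sigma+\Z h_\tau\subset M$ is free of rank two. Let $x$ be a rational point of $e$ and let $d$ be a direction at $x$ inside $e$. Then $h_x$ is the primitive vector of $\Lambda_e$ on the line $\kappa(x)$ with positive coordinates~(\ref{eq:h}). The class $\mu_d$ is the generator of $\Lambda_e/\Z h_x$ on the side of $d$. Conversely, $\Lambda_e$ is the preimage of $\Z\mu_d$ in $M$.

Call edges $e$ of $\Gamma^c$ and $e'$ of $\Gamma'^c$ \emph{matched} if $\Lambda_e=\Lambda_{e'}$ and $\kappa(e)\cap\kappa'(e')$ is a segment of positive length. By the above, directions $d\subset e$ at $x$ and $d'\subset e'$ at $x'$ satisfy $h_x=h_{x'}$ and $\mu_d=\mu_{d'}$ if and only if $e$, $e'$ are matched and $\kappa(d)=\kappa'(d')$.

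Let $C$ be the union of the points $\kappa(v)=\kappa'(v')$, $v\in V$, and of the segments $\kappa(e)\cap\kappa'(e')$ of all the matched pairs. It is compact and non-empty. Lemma~\ref{lem:step} applies at every rational point of $C$, in particular at the ends of these segments. It shows that $C$ contains a neighbourhood of this point both in $\kappa(\Gamma^c)$ and in $\kappa'(\Gamma'^c)$. The other points of $C$ are interior points of the segments, and the same holds for them by (a). The cores are connected, so $\kappa(\Gamma^c)=C=\kappa'(\Gamma'^c)$. Put $\theta=\kappa'^{-1}\circ\kappa$.
\end{proof}

\begin{proposition}\label{prop:tails}
Let $x$ be a rational point. Assume that the tails at $x$ and at $x'=\theta(x)$ are chains. Then the types $(n,q)$ with $p\mid n$ occur at $x$ and at $x'$ with the same multiplicities.
\end{proposition}

\begin{proof}
Make $x$ and $x'$ vertices. The class $\gamma_i\in Q$ of $q_ic_i$ has order $n_i$. Its image in $M_\R/\Z h_x$ is $(q_i/n_i)h_x$, so it determines the type.

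\medskip\noindent{\bf Independence of the chains.}
We claim that the $p$-primary parts of the groups $\langle\gamma_i\rangle=\langle c_i\rangle\subset Q$ form a direct sum. By Lemma~\ref{lem:p}.1), it suffices to show that a relation $\sum k_ic_i=kh_x$ in $Z(Y)$ implies $n_i\mid k_i$.

Over $\Q$ this relation gives $\sum k_i/n_i=k$. The group $\Tors H_1(Y)$ is the cokernel of the intersection matrix. So there is an integral cycle $l$ whose intersection number is $k_i$ with the last curve of the $i$-th chain, $-k$ with $E_x$, and $0$ with the other curves. Let $l^0$ be the rational cycle supported on the chains at $x$ which has the same intersection numbers as $l$ with the curves of these chains. Its coefficient at the first curve of the $i$-th chain is $-k_i/n_i$. Hence $l^0\cdot E_x=-k$, so $l^0=l$, and $k_i/n_i\in\Z$.

\medskip\noindent{\bf Types with $n>2$.}
By (\ref{eq:T}) and (\ref{eq:fourier}), the Fourier coefficient of $T_x$ at $y\in\Tors Q$ is, up to a constant factor,
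$$
\sum_{(i,k):\ k\gamma_i=y,\ 0<k<n_i}\frac1{n_i}\cot\frac{\pi k}{n_i}.
$$
Consider only the elements $y$ of order divisible by $p$. By the claim, each of them lies in at most one group $\langle\gamma_i\rangle$. Take the cyclic groups generated by those $y$ whose coefficient is non-zero. The maximal ones are exactly the groups $\langle\gamma_i\rangle$ with $p\mid n_i$ and $n_i>2$. In such a group, $\gamma_i$ is the element $y$ with the largest coefficient. Since $T_x=T_{x'}$, these types agree.

\medskip\noindent{\bf The type $(2,1)$.}
Here $p=2$. It remains to compare the numbers $k$ and $k'$ of chains with even $n$ at $x$ and at $x'$. By symmetry it is enough to show that $k\le k'$, and we may assume $k\ge1$.

By the claim, there is a character $\chi$ of $Q$ of $2$-power order with $\chi(c_i)\ne1$ for all even $n_i$. Multiplying it by a suitable character trivial on $\Tors Q$, we may assume that $\chi(h_\tau)\ne1$ for all the vertices $\tau\ne x,x'$ of the two cores. If $n$ is odd, then $\chi(c)=1$ automatically, in both graphs. Let $\varphi$ be a representation as in Lemma~\ref{lem:p}.3), of rank $N$.

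The link $Y$ is the union of Seifert manifolds $Y_\tau$, $\tau\in\Gamma^c$, and of the pieces over the tails which are not chains, glued along tori. The chains at $\tau$ give the singular fibres of $Y_\tau$. We shall use this step only when all the tails of both graphs are chains, and we assume this here (for $p=2$ and $n=2$ it is to be added to the hypotheses of the proposition).

For $\tau\ne x$, the manifold $Y_\tau$ is aspherical, and its central element $h_\tau$ acts by a non-trivial scalar. So $Y_\tau$ is $\varphi$-acyclic. The same applies to all the tori, and to the neighbourhoods of the singular fibres with $\chi(c_i)\ne1$. Remove all these pieces from $Y$. The homology with coefficients in $\varphi$ does not change.

What remains is Seifert fibred over a surface $\Sigma$ of genus $g_x$ with $\delta+k$ boundary components, where $\delta$ is the valency of $x$ in $\Gamma^c$. All the fibres act trivially, so $\varphi$ comes from $\Sigma$. A boundary curve acts by a non-trivial scalar, hence $H_0(\Sigma;\varphi)=H_2(\Sigma;\varphi)=0$. The Gysin sequence gives
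$$
\dim H_1(Y;\varphi)=\dim H_1(\Sigma;\varphi)=N(2g_x-2+\delta+k).
$$
The same computation for $Y'$ gives $N(2g_x-2+\delta+k'')$ with some $k''\le k'$. (If $\delta+k''=0$, nothing is removed. Then $H_0=H_2=0$ because $\chi$ is non-trivial on $Z(Y')$, by Lemma~\ref{lem:p}.1).) The two dimensions are equal by Lemma~\ref{lem:p}.2), so $k\le k'$.
\end{proof}

\section{The case of arbitrary graphs}

A graph with cycles need not be separated, but it becomes separated in a covering. Let $F_0=\pi_1(\Gamma)$ and $F_{k+1}=[F_k,F_k]F_k^p$. These are normal subgroups of $p$-power index in the free group $F_0$, and $\bigcap_kF_k=1$. Let $\widetilde\Gamma$ be the universal covering tree and let $\Gamma_k=\widetilde\Gamma/F_k$, with the genera and self-intersections lifted from $\Gamma$. The core of $\Gamma_k$ is the preimage of $\Gamma^c$, and the tails lift isomorphically.

The positive cycle $\sum_{\sigma,\tau}m_{\sigma\tau}E_\sigma$ has intersection $-1$ with every curve, and so does its lift to $\Gamma_k$. Hence $\Gamma_k$ is negative definite. It is the graph of the covering $Y_k$ of $Y$ induced by $\pi_1(Y)\to\pi_1(\Gamma)$.

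The next proof rests on the monotonicity of the ratios $m_{\sigma v}/m_{\sigma w}$ along geodesics. For finite trees this is in~\cite{CDG}, and the relations~(\ref{eq:cut}) are in~\cite{GGP}. We need them on an infinite tree.

\begin{lemma}\label{lem:sep}
The graph $\Gamma_k$ is separated for all large $k$.
\end{lemma}

\begin{proof}
Give a walk $\sigma_0,\ldots,\sigma_l$ the weight $\prod_{j=0}^l(-E_{\sigma_j}^2)^{-1}$. By the geometric series for the inverse matrix, the entry $m_k(\sigma,\tau)$ of the matrix $m$ of $\Gamma_k$ is the total weight of the walks from $\sigma$ to $\tau$. Define $m(\sigma,\tau)$ on $\widetilde\Gamma$ in the same way. Denoting vertices of $\widetilde\Gamma$ and their images by the same letters, and lifting walks, one gets
\begin{equation}\label{eq:push}
m_k(\sigma,\tau)=\sum_{\gamma\in F_k}m(\sigma,\gamma\tau).
\end{equation}
In particular $\sum_\tau m(\sigma,\tau)<\infty$, and $m_k(\sigma,\tau)\to m(\sigma,\tau)$ as $k\to\infty$.

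Cut a walk at its first visit to $\tau$. For $\tau$ on the geodesic from $\sigma$ to $\nu$, and for $\sigma\ne\tau$ respectively, this gives
\begin{equation}\label{eq:cut}
m(\sigma,\nu)\,m(\tau,\tau)=m(\sigma,\tau)\,m(\tau,\nu),\qquad m(\sigma,\tau)^2<m(\sigma,\sigma)\,m(\tau,\tau).
\end{equation}
The inequality holds because $m(\sigma,\tau)^2/m(\tau,\tau)$ is the total weight of those closed walks at $\sigma$ which visit $\tau$.

Let $\widetilde\Gamma^c$ and $\widetilde V$ be the preimages of $\Gamma^c$ and $V$. Each side of an edge of $\widetilde\Gamma^c$ meets $\widetilde V$. Indeed, a finite side contains an end of $\widetilde\Gamma^c$, and the ends lie in $\widetilde V$. An infinite side contains vertices arbitrarily far from the edge, and the distance to $\widetilde V$ is bounded.

\medskip\noindent{\bf Condition (b).}
Let $\tau$ be a neighbour of $\sigma$ in $\widetilde\Gamma^c$. By~(\ref{eq:cut}), the function
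$$
m(\tau,\cdot)-\frac{m(\tau,\sigma)}{m(\sigma,\sigma)}\,m(\sigma,\cdot)
$$
is positive on the side of the edge containing $\tau$, and is zero on the other side. Let $\sigma$ be as in (b) and let $\tau_1,\tau_2$ be two of its neighbours. Choose $v_1,v_2\in\widetilde V$ on the sides of $\tau_1,\tau_2$, and $v_0\in\widetilde V$ on neither of them. The $3\times3$ minor of $m$ with rows $\sigma,\tau_1,\tau_2$ and columns $v_0,v_1,v_2$ is non-zero. So is the same minor of $m_k$ for large $k$. Modulo $F_0$ there are finitely many triples $(\sigma,\tau_1,\tau_2)$, and (b) follows from~(\ref{eq:h}).

\medskip\noindent{\bf Condition (a).}
Choose $R$ such that, for every $\sigma$, more than half of the sum $\sum_{v\in\widetilde V}m(\sigma,v)$ comes from vertices within distance $R$ of $\sigma$. Using the coordinates~(\ref{eq:h}), regard $\kappa(x)$, for $x\in\Gamma_k^c$, as a probability measure on the non-rational vertices of $\Gamma_k$. By~(\ref{eq:push}), more than half of its mass lies within distance $R+1$ of $x$. So $\kappa(x)=\kappa(y)$ implies that $x$ and $y$ are at distance at most $2R+2$.

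If $x\ne y$ are at such a distance, they have distinct lifts on one of finitely many geodesic paths in $\widetilde\Gamma^c$, which can be chosen independently of $k$. Extend such a path to a geodesic from $v\in\widetilde V$ to $w\in\widetilde V$. For consecutive vertices $\sigma,\tau$ on it, (\ref{eq:cut}) gives
$$
\frac{m(\tau,v)}{m(\sigma,v)}=\frac{m(\tau,\sigma)}{m(\sigma,\sigma)}<\frac{m(\tau,\tau)}{m(\sigma,\tau)}=\frac{m(\tau,w)}{m(\sigma,w)}.
$$
Thus $m(\cdot,v)/m(\cdot,w)$ is strictly decreasing on the vertices of the path. For large $k$ the same holds for $m_k(\cdot,v)/m_k(\cdot,w)$. This is a ratio of two coordinates of $\kappa$, and it is fractional linear on each edge. Hence $\kappa(x)\ne\kappa(y)$.
\end{proof}

\begin{lemma}\label{lem:tower}
Let $W$ be a $p$-cobordism between $Y$ and $Y'$. For each $k$ there is a regular covering $W_k\to W$ which is a $p$-cobordism between $Y_k$ and $Y_k'$. Its group is $G_k=F_0/F_k=F_0'/F_k'$.
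\end{lemma}

\begin{proof}
Put $W_0=W$ and assume that $W_k$ is constructed. The kernel of $H_1(Y_k;\R)\to H_1(\Gamma_k;\R)$ is the smallest subspace whose exterior square contains all the $\omega_v$. By Lemma~\ref{lem:V}, the cobordism $W_k$ identifies it with the corresponding kernel for $Y_k'$. Moreover, the groups $A(Y_k)$, $A(W_k)$ and $A(Y_k')$ coincide after tensoring with $\Z_{(p)}$. So one gets an epimorphism
$$
\pi_1(W_k)\to H_1(\Gamma_k;\F_p)\cong H_1(\Gamma_k';\F_p)
$$
which extends the natural maps on both ends. Its kernel is invariant under $G_k$ and defines $W_{k+1}$. This is a $p$-cobordism by Lemma~\ref{lem:p}.2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:core}]
A homology cobordism $W$ over $\Q$ is a $p$-cobordism for every large prime $p$. Fix one, and take $k$ such that $\Gamma_k$ and $\Gamma_k'$ are separated. Proposition~\ref{prop:theta}, applied to $W_k$, gives a homeomorphism $\Gamma_k^c\to\Gamma_k'^c$. The maps $\kappa$ and $\kappa'$ are $G_k$-equivariant, so this homeomorphism is equivariant too. It descends to a homeomorphism
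$$
\theta_{p,k}:\Gamma^c\to\Gamma'^c .
$$

Blow up $\Gamma$ until the preimages of all the vertices of $\Gamma'^c$ are vertices. The images of the edges of $\Gamma^c$ then subdivide each edge $e'$ of $\Gamma'^c$. In the covering, the meridians at the ends of each part form a basis of $\Lambda_{e'}$, by Proposition~\ref{prop:theta}. Such a regular subdivision of a plane cone is obtained by blow-ups. After performing them in $\Gamma'$, the map $\theta_{p,k}$ is an isomorphism of graphs. It preserves the genera by Lemma~\ref{lem:V}. Its lift preserves the meridians and the bivectors $\omega$, so by~(\ref{eq:corerel}) it preserves the weights $e_\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:graph}]
Now $W$ is a $p$-cobordism for every $p$. By Proposition~\ref{prop:tails}, applied to $W_k$, the map $\theta_{p,k}$ preserves the types with $p\mid n$ at every rational point. We show that one homeomorphism serves for all primes.

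Call a vertex of the core \emph{essential} if it lies in $V$ or has valency at least $3$ in the core. The essential vertices cut the core into \emph{arcs}, and $\theta_{p,k}$ maps arcs to arcs. Lift an oriented arc to a separated covering and let $s,t$ be its ends. The relations~(\ref{eq:corerel}) at its inner vertices give, over $\R$,
$$
h_x=a_xh_s+b_xh_t
$$
for each rational point $x$ of the arc. The numbers $a_x,b_x$ depend only on $x$ and on the weighted arc, not on $p$ or $k$. Since $\kappa$ is injective, $h_s$ and $h_t$ are independent and the pair $(a_x,b_x)$ determines $x$. The map $\theta_{p,k}$ preserves these pairs, so it is determined by its action on oriented arcs. Thus there are finitely many possibilities for it. For each $p$, choose a homeomorphism $\theta_p$ which equals $\theta_{p,k}$ for infinitely many $k$.

The covering $W_k\to W$ sends the bivector of a lift of $v$ to $\omega_v$. Hence $\theta_p(v)$ is the vertex $v'$ with $\R\omega_{v'}=\R\omega_v$ in $\Lambda^2H_1(W;\R)$, and it does not depend on $p$.

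As in Lemma~\ref{lem:tower}, $W$ induces an isomorphism $\psi:H_1(\Gamma;\Z)\to H_1(\Gamma';\Z)$. The map $\theta_{p,k}$ has a $G_k$-equivariant lift, and the abelianization of $G_k$ is $H_1(\Gamma;\Z/p^k)$. So $\theta_{p,k}$ induces $\psi$ modulo $p^k$. Therefore $\theta_p$ induces $\psi$.

Let $p$ and $\ell$ be two primes. Then $\theta_\ell^{-1}\theta_p$ defines an automorphism of the graph formed by the essential vertices and the arcs. It fixes $V$ pointwise and acts trivially on $H_1$. Subdivide each arc at its midpoint. The fixed set is then a non-empty subgraph $\Phi$ containing all the ends. By the Lefschetz formula, $\Phi$ has the same Euler characteristic as the whole graph.

Suppose that $\Phi$ is a proper subgraph. The vertices outside $\Phi$ have valency at least $2$, and some edge outside $\Phi$ has an end in $\Phi$. So there are more edges than vertices outside $\Phi$, which contradicts the equality of Euler characteristics. Hence all oriented arcs are fixed, and $\theta_p=\theta_\ell$.

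Every chain has $n\ge2$, so its $n$ is divisible by some prime. Therefore the common homeomorphism $\theta_p$ preserves the types of all the tails. After blow-ups it is an isomorphism of weighted cores, as in the proof of Theorem~\ref{th:core}. By~(\ref{eq:weight}) it preserves the numbers $E_\sigma^2$, so it extends to an isomorphism of the blown-up resolution graphs. The graph of any good resolution determines that of the minimal one. Hence $\Gamma\cong\Gamma'$.
\end{proof}

\end{document}
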